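\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{cla*}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\title{Lonely Runners and Speeds of Small Height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $\|x\|$ for the distance from $x$ to the nearest integer. The lonely runner conjecture says that for every set $V$ of $n$ positive integers there is a real $t$ with $\|vt\|\ge 1/(n+1)$ for all $v\in V$. It is known for speeds up to a little more than $2n$, and it has been reduced to speeds of size $n^{O(n)}$. The height of a set of speeds is the largest numerator or denominator of a ratio of two of them. We prove that, for large $n$, every counterexample or tight instance has a subset of height at most $Q=\exp((\log n)^{O(1)})$ that by itself rules out all times $t\in[0,1]$ outside a set of measure $n^{-\log n}$. The conjecture for arbitrary speeds therefore follows from a quantitative form of it for speeds of height at most $Q$. For Spencer's weak form of the conjecture we obtain a reduction to quasi-polynomial height with no quantitative hypothesis.

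The proof rests on a theorem that compares an arbitrary set of runners with a system of strips in a torus of polylogarithmic dimension. The strips are then handled by R\'edei's polynomial method.
\end{abstract}

\section{Introduction}

Consider $n+1$ runners who leave one point of a circular track of length 1 together, with distinct constant speeds. A runner is lonely when all the others are at distance at least $1/(n+1)$. A conjecture that goes back to Wills \cite{wills} and Cusick \cite{cusick} predicts that each runner is lonely sooner or later; see \cite{survey} for a survey. As usual, we take the speeds to be integers and measure them relative to the runner in question.

\begin{conj}[Lonely Runner Conjecture]\label{lrc}
For every set $V$ of $n$ positive integers,
\begin{equation}\label{lonely}
\exists t\in\R\ \text{ such that }\ \|vt\|\ge 1/(n+1)\ \text{ for all } v\in V.
\end{equation}
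\end{conj}

\begin{defi}
Fix $n$. For a finite set $U$ of positive integers, let $\mu(U)$ be the measure of
\[ \{t\in[0,1]:\ \|ut\|>1/(n+1)\ \text{ for all } u\in U\}. \]
A set $V$ of $n$ speeds is a {\bf tight instance} if it satisfies \eqref{lonely} and $\mu(V)=0$. The {\bf height} of a fraction $a/b$ in lowest terms is $\max(|a|,|b|)$. The height of $U$ is the largest height of a ratio $u/v$ with $u,v\in U$.
\end{defi}

\noindent
The threshold in $\mu(U)$ is $1/(n+1)$ whatever the size of $U$. Neither $\mu$ nor the height changes when all speeds are multiplied by a common factor.

The range of speeds in Conjecture~\ref{lrc} has been attacked from both ends. At the lower end, Tao \cite{tao} proved \eqref{lonely} when $\max V\le 1.2n$. For large $n$, Bohman and Peng \cite{bp} reached $(2-o(1))n$ by means of coprime mappings, Pomerance \cite{pom} sharpened their error term, and the range is now $(2+c)n$ for a small $c>0$ \cite{dn,peng}. At the upper end, Tao \cite{tao} showed that it is enough to check speeds of size $n^{O(n^2)}$. Malikiosis, Santos and Schymura \cite{mss} lowered this to about $n^{2n}$, and bounds of this kind underlie the computer proofs for up to fifteen runners \cite{allikvere}. Little is known about the structure of a possible counterexample in the large range between the two ends. Random speeds satisfy \eqref{lonely} \cite{cz}, and Beck and Everett \cite{be} proved that a counterexample or tight instance satisfies at least one linear relation with small coefficients.

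We show that the measure of the set of lonely times is controlled by the subsets of quasi-polynomial height.

\begin{thm}\label{main}
There is a constant $C$ with the following property for all large $n$. Let $L\ge\log n$, and let $V$ be a set of at most $n$ positive integers. If $\mu(U)\ge e^{-L}$ for every $U\subseteq V$ of height at most $\exp(L^C)$, then $\mu(V)\ge\exp(-L^C)$.
\end{thm}

\noindent
Neither the hypothesis nor the conclusion involves the size of the speeds. Take $L=(\log n)^2$ and put
\[ Q=Q(n)=\exp\big((\log n)^{2C}\big). \]

\begin{cor}\label{core}
For large $n$, every counterexample to Conjecture~\ref{lrc} and every tight instance has a subset $U$ of height at most $Q$ with $\mu(U)<n^{-\log n}$. Such a subset contains more than half of the speeds.
\end{cor}

\begin{cor}\label{check}
Let $n$ be large, and suppose that among the sets of height at most $Q$,
\begin{enumerate}
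\item[(a)] every set of $n$ speeds satisfies \eqref{lonely}, and
\item[(b)] every set $U$ of fewer than $n$ speeds has $\mu(U)\ge n^{-\log n}$.
\end{enumerate}
Then every set of $n$ speeds satisfies \eqref{lonely}, and every tight instance has height at most $Q$.
\end{cor}

\noindent
These results do not prove Conjecture~\ref{lrc}, and Corollary~\ref{check} differs from the reductions in \cite{tao,mss} in two ways. First, it bounds heights rather than the speeds themselves. Up to scaling this leaves $\exp(n(\log n)^{O(1)})$ sets, where a bound of $n^{2n}$ on the speeds leaves $\exp(\Theta(n^2\log n))$. Second, we do not know how to deduce (b) from the conjecture. The conjecture for fewer than $n$ speeds gives $\mu(U)\ge 1/(n^2\max U)$, which is (b) only when $\max U\le n^{\log n-2}$.

The second difference disappears for a conjecture of Spencer (see \cite{survey}), which asks only that \emph{some} runner become lonely.

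\begin{thm}\label{weak}
Let $n$ be large, and consider $n+1$ runners with distinct integer speeds. There is a nonconstant affine map that sends the speed of every runner who is never lonely to a rational number of height at most $Q^{13}$. In particular, Spencer's conjecture holds for $n+1$ runners with integer speeds if and only if it holds whenever the speeds are rational numbers of height at most $Q^{13}$.
\end{thm}

The main tool is a comparison theorem. It writes some of the speeds as rational combinations, of quasi-polynomial height, of polylogarithmically many generators. It then says that we may pretend that the generators are independent, and that we may ignore all the other speeds. We prove this in Section~2. In Section~3 we study the resulting problem on a torus and deduce Theorem~\ref{main} and its corollaries. Section~4 contains the proof of Theorem~\ref{weak}.

\section{The central result}

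From now on $\delta=1/(n+1)$ and $L\ge\log n$. We fix a small absolute constant $\eps>0$ and assume that $n$ is large in terms of $\eps$. Implied constants are absolute and do not depend on $\eps$.

Every function on $\R^d$ that we average is periodic modulo $M\Z^d$ for some positive integer $M$. The symbols $\E$ and $\PP$ refer to a uniform point $\omega\in(\R/M\Z)^d$, where $M$ is taken as divisible as we need. For a nonzero $\xi\in\Q^d$ and a finite set $X$ of such vectors, put
\[ B_\xi=\{\omega:\ \|\xi\cdot\omega\|\le\delta\},\qquad E(X)=\{\omega:\ \omega\notin B_\xi\text{ for all }\xi\in X\}. \]
Thus $\PP(B_\xi)=2\delta$.

\begin{thm}\label{central}
There is a constant $C_0$ with the following property for all large $n$. Let $V$ be a nonempty set of at most $n$ positive integers. Then there are a subset $U\subseteq V$, a vector $\gamma\in\Z^d$ with $d\le L^3$, and a set $X=\{\xi_u:u\in U\}\subset\Q^d$, such that $u=\xi_u\cdot\gamma$, all entries of all $\xi_u$ have height at most $\exp(L^{C_0})$, and at least one of the following holds:
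\begin{enumerate}
\item $\PP(E(X))<e^{-3L}$;
\item $\mu(V)\ge\exp(-L^{C_0})$.
\end{enumerate}
\end{thm}

\noindent
We need some vocabulary to keep track of heights.

\begin{defi}
A {\bf frame} $\Gamma$ of rank $d$ consists of a vector $\gamma\in\Z^d$ and positive integers $R_1,\dots,R_d$. A vector $\xi\in\Q^d$ has {\bf level} at most $h$ if $\xi=b/q$, where $q$ and the $b_i$ are integers with $1\le q\le e^h$ and $|b_i|\le e^hR_i$. The frame is {\bf $h$-proper} if $\xi\cdot\gamma\ne0$ for every nonzero $\xi$ of level at most $h$.

A {\bf polynomial of level $h$} is a linear combination of functions $e^{2\pi i\xi\cdot\omega}$ with $\xi$ of level at most $h$. A {\bf weight of level $h$} is a polynomial $F$ of level $h$ with $0\le F\le e^h$ and $\E F=1$.
\end{defi}

\noindent
A sum of two vectors of levels $h$ and $h'$ has level at most $h+h'+1$. If $\Gamma$ is $h$-proper and $P$ is a polynomial of level $h$, then the mean of $P(t\gamma)$ over $t\in\R$ is $\E P$. In that case a weight $F$ of level $h$ defines a random time: we write $\PP_F$ and $\E_F$ for means over $t\in\R$ taken with the density $F(t\gamma)$.

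\begin{defi}
A {\bf relation of level $h$} on a tuple $y=(y_1,\dots,y_k)$ of integers is an identity
\[ c_1y_1+\dots+c_ky_k+b\cdot\gamma=0 \]
with integers $|c_j|\le e^h$ and $|b_i|\le e^hR_i$. The tuple is {\bf $h$-independent} if all the $c_j$ vanish in every such relation. It {\bf spans} $v$ at level $h$ if $(y,v)$ has a relation of level $h$ in which the coefficient of $v$ is nonzero. When $y$ is empty we say that $\Gamma$ spans $v$.
\end{defi}

\noindent
So $\Gamma$ spans $v$ at level $h$ exactly when $v=\xi\cdot\gamma$ for some $\xi$ of level at most $h$. Eliminating a variable from relations of levels $h$ and $h'$ gives a relation of level $h+h'+1$. Let $\Gamma_y$ be the frame obtained by appending the entries of $y$ to $\gamma$, each with $R=1$. If $\Gamma$ is $h$-proper and $y$ is $h$-independent, then $\Gamma_y$ is $h$-proper.

Theorem~\ref{central} will follow from three lemmas and a fact. In each of them $\Gamma$ is a frame of rank $d$. The first lemma passes from the torus to the line $\omega=t\gamma$. Its point is that the required level does not involve the common denominator of $X$, which may be exponentially large in $n$.

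\begin{lem}\label{transfer}
Let $h\ge\max(d,L)$ and let $\Gamma$ be $h^6$-proper. Let $X$ be a set of at most $5n$ nonzero vectors of level at most $h$, and let $F$ be a weight of level $h$. Then
\[ \big|\PP_F(t\gamma\in E(X))-\E[F1_{E(X)}]\big|\le n^{-20}. \]
\end{lem}

\noindent
The second lemma concentrates a weight on $E(X)$. The level of the weight does not depend on the levels of the exceptional vectors.

\begin{lem}\label{weight}
Let $h\ge\max(d,L)$. Let $X$ be a set of at most $n$ nonzero vectors, all but at most $\eps n$ of which have level at most $h$. If $\PP(E(X))\ge e^{-3L}$, then there is a weight $F$ of level $h^{10}$ with $\E[F1_{E(X)}]\ge1-O(\eps)$.
\end{lem}

\noindent
The third lemma says that speeds with no structure relative to $\Gamma$ can be avoided under any weight of small level.

\begin{lem}\label{poisson}
Let $\ell\ge\max(d+9,L)$ and $H=\ell^{50}$. Let $\Gamma$ be $H$-proper, and let $F$ be a weight of level $\ell$. Let $W$ be a set of at most $n$ integers. Suppose that, at level $H$, the frame $\Gamma$ spans no element of $W$, and no tuple of at most $L^2$ elements of $W$ spans more than $\eps n$ elements of $W$. Then
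\[ \PP_F\big(\|wt\|>\delta\text{ for all }w\in W\big)\ge\frac1{15}-O(\eps). \]
\end{lem}

\noindent
The fact is the standard statement that a generalized arithmetic progression lies in a proper one. It was first used in the lonely runner problem by Tao \cite{tao}. The \emph{image} of a frame is the set $\{b\cdot\gamma:\ b\in\Z^d,\ |b_i|\le R_i\}$.

\begin{fact}[See {\cite[Section 1]{tv}}]\label{proper}
For every $H\ge1$ there is an $H$-proper frame $\Gamma'$ of rank at most $d$ whose image contains that of $\Gamma$, and for which $\prod R_i'\le(6e^H)^dd^{6d^2}\prod R_i$.
\end{fact}

We first deduce the theorem, and then prove the three lemmas in order.

\begin{proof}[Proof of Theorem~\ref{central}]
We build a frame in rounds. Each round starts from a frame $\Gamma$ and a number $h_0$. For the first round, take $d=1$, $\gamma\in V$, $R_1=1$ and $h_0=L^3$.

Let $J=\lceil1/\eps\rceil$ and $h_{i+1}=h_i^{500}$ for $0\le i<J$. Multiply each $R_j$ by $\lceil e^{h_0}\rceil$ and apply Fact~\ref{proper}. This gives an $h_J^6$-proper frame $\Gamma'$ which spans, at level $h_0$, every speed that $\Gamma$ spans at that level. Let $V_i$ be the set of speeds that $\Gamma'$ spans at level $h_i$. These sets increase with $i$, so we can choose $i<J$ with $|V_{i+1}\setminus V_i|\le\eps n$. Put
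\[ H=h_{i+1},\qquad U=V_{i+1},\qquad W=V\setminus U. \]
If, relative to $\Gamma'$, some tuple $y$ of at most $L^2$ elements of $W$ spans more than $\eps n$ elements of $W$ at level $H$, we start a new round from $\Gamma'_y$ and the number $H$. Otherwise we stop.

Each new round starts with more than $\eps n$ additional spanned speeds, so there are at most $J$ rounds. The final frame $\Gamma'$ therefore has rank $d\le1+JL^2\le L^3$. Moreover $H$ and $\log\prod R'_j$ are at most $L^{C_1}$, where $C_1$ depends only on $\eps$.

Let $\gamma$ be the vector of the final frame. For $u\in U$ choose $\xi_u$ of level at most $H$ with $u=\xi_u\cdot\gamma$, taking it of level at most $h_i$ when $u\in V_i$. The bound on the heights holds with $C_0=C_1+1$. Suppose that $\PP(E(X))\ge e^{-3L}$. Lemma~\ref{weight}, with $h=h_i$, gives a weight $F$ of level $\ell=h_i^{10}$. Lemma~\ref{transfer}, with $h=H$, then gives
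\[ \PP_F\big(\|ut\|>\delta\text{ for all }u\in U\big)\ge1-O(\eps). \]
Since $H=\ell^{50}$ and we stopped, Lemma~\ref{poisson} applies to $W$. Hence, for $\eps$ small enough,
\[ \PP_F\big(\|vt\|>\delta\text{ for all }v\in V\big)\ge\frac1{15}-O(\eps)\ge\frac1{20}. \]
As $F\le e^\ell$, we conclude that $\mu(V)\ge e^{-\ell}/20\ge\exp(-L^{C_0})$.
\end{proof}

For Lemmas~\ref{transfer} and~\ref{weight} we regard the torus as a product space with one coordinate for each prime. Write $\omega=x+z$ with $x\in[0,1)^d$ and $z\in(\Z/M\Z)^d$. By the Chinese remainder theorem, $z$ is a tuple of independent coordinates $z_p$, one for each prime $p\mid M$. If $\xi$ has least common denominator $q$, then $B_\xi$ depends only on $x$ and on the $z_p$ with $p\mid q$. When $\xi$ has level at most $h$ there are at most $2h$ such primes. We will use the following observation several times.
\begin{equation}\label{three}
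\parbox{0.82\textwidth}{If $\theta$ is uniform on a coset of a subgroup of $\R/\Z$ of order at least $n+1$, or on a real interval of length at least $n+1$, then $\|\theta\|\le\delta$ has probability at most $3\delta$.}
\end{equation}

Let $\Pi_k$ be the projection which, for each fixed $x$, keeps those characters of $z$ whose order has at most $k$ distinct prime factors. It is a convolution in $z$, so it commutes with every translation of the torus. There are at most $D^{d+1}$ characters of order at most $D$.

For $T\ge1$ let $K_T$ be the product of Fej\'er kernels on $\R^d$ whose Fourier transform is supported on $|\xi_i|\le TR_i$. It is a probability density, and for a vector $y$ drawn from it,
\begin{equation}\label{tail}
\text{the probability that }|y_i|>s/R_i\text{ for some }i\text{ is at most }d/(sT).
\end{equation}
If $g$ is bounded and involves only characters of $z$ of order at most $D$, then $g*K_T$ is a polynomial of level $\log(DT)$.

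We also need H\aa stad's switching lemma \cite{hastad} and its consequence due to Linial, Mansour and Nisan \cite{lmn}. A DNF of width $w$ is an OR of Boolean functions, each depending on at most $w$ variables.

\begin{fact}[See {\cite[Section 4.4]{od}}]\label{dnf}
Let $g:\{0,1\}^N\to\{0,1\}$ be a DNF of width $w\ge1$.
\begin{enumerate}
\item[(i)] Keep each variable free with probability $\rho$, independently, and fix the others uniformly at random. The resulting function has decision tree depth at least $k$ with probability at most $(5\rho w)^k$.
\item[(ii)] For $0<\eta<1/2$ there is $k=O(w\log(1/\eta))$ such that the squares of the Fourier coefficients of $g$ of degree greater than $k$ sum to at most $\eta$.
\end{enumerate}
\end{fact}

\noindent
Part (ii) extends to our product space by a standard symmetrization (compare \cite{bow}). Let $f(z)$ be the indicator of a union of events, each depending on at most $w$ of the $z_p$. Take independent uniform $z^0$ and $z^1$, and let $g(b)=f((z_p^{b_p})_p)$, which is a DNF of width $w$. Let $f_S$ be the part of $f$ made of characters whose order has exactly the set $S$ of prime factors. By orthogonality, the expectation of $\hat g(S')^2$ is $\sum_{S\supseteq S'}2^{-|S|}\|f_S\|_2^2$. So $\|f-\Pi_kf\|_2^2$ is at most twice the expected Fourier weight of $g$ above degree $k/2$. It follows that
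\begin{equation}\label{lmn}
\|f-\Pi_kf\|_2\le\eta\quad\text{for some }k=O(w\log(1/\eta))\text{ that depends only on }w\text{ and }\eta.
\end{equation}

The next proof follows Razborov's proof \cite{raz} of Bazzi's theorem \cite{bazzi} that limited independence fools DNFs.

\begin{proof}[Proof of Lemma~\ref{transfer}]
Let $X=\{\xi_1,\dots,\xi_m\}$, so that $m\le e^{2h}$, and put $\eta=e^{-30h}$. Given arcs $I_1,\dots,I_m$ of $\R/\Z$, let $a_i$ be the indicator of $\xi_i\cdot\omega\in I_i$, and put
\[ f_i=\prod_{j<i}(1-a_j),\qquad f=\prod_{j\le m}(1-a_j)=1-\sum_{i\le m}a_if_i. \]
Applying \eqref{lmn} to $1-f_i$ for each $x$, we find $k=O(h^2)$, independent of the arcs, with $\|f_i-\Pi_kf_i\|_2\le\eta$ for all $i$. Define
\[ g=1-\sum_ia_i\Pi_kf_i,\qquad g^+=g^2,\qquad g^-=\Big(1-\sum_ia_i\Big)g^2. \]
Where $f=1$, all $a_i$ vanish and $g^\pm=1$. Where $f=0$, we have $g^-\le0\le g^+$. Thus $g^-\le f\le g^+$, and
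\[ \E(g^+-g^-)=\E\Big[(g-f)^2\sum_ia_i\Big]\le m^3\eta^2\le\eta. \]
Every prime power dividing a denominator of $X$ is at most $e^h$. So the characters in $\Pi_kf_i$ have order at most $e^{hk}$, and $|\Pi_kf_i|\le e^{(d+1)hk}$. Therefore $g^\pm$ involve only characters of order $e^{O(h^3)}$, and $|g^\pm|\le e^{O(h^4)}$.

Now take $I_i=[-\alpha_i,\beta_i]$, where the $\alpha_i$ and $\beta_i$ are independent and random. Let $G^+$ be the average of $g^+$ when they are uniform in $[\delta-\eta,\delta]$, and let $G^-$ be the average of $g^-$ when they are uniform in $[\delta,\delta+\eta]$. Then
\[ G^-\le1_{E(X)}\le G^+,\qquad \E(G^+-G^-)\le(4m+2)\eta. \]
Since $\Pi_k$ commutes with translations, replacing $\omega$ by $\omega+y$ has the same effect on $g^\pm$ as moving each $I_i$ by $-\xi_i\cdot y$. If $|y_j|\le s/R_j$ for all $j$, this changes the law of the arcs by at most $2mde^hs/\eta$ in total variation, and so $|G^\pm(\omega+y)-G^\pm(\omega)|\le e^{O(h^4)}s$. Taking $s=e^{-h^5}$ and $T=e^{2h^5}$ in \eqref{tail}, we obtain $|G^\pm*K_T-G^\pm|\le\eta$ everywhere.

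The functions $P^\pm=G^\pm*K_T\pm\eta$ are therefore polynomials of level $3h^5$ with $P^-\le1_{E(X)}\le P^+$. The products $FP^\pm$ have level $h^6$, so they have the same mean on the line as on the torus. Both quantities in the lemma lie between these two means, which differ by at most $e^h(4m+4)\eta\le n^{-20}$.
\end{proof}

In Lemma~\ref{weight} the difficulty is that $E(X)$ may be much smaller than the union of the exceptional sets $B_\xi$, so these cannot be discarded. We first deal with vectors that are long or have a large prime power in the denominator. For the others we pass to a subcube on which the relevant set is spread, in the spirit of \cite{alwz}, and then add noise.

\begin{proof}[Proof of Lemma~\ref{weight}]
Write $E=E(X)$.

\medskip\noindent{\bf Step 1: cells.}
Let the \emph{depth} of $\xi$ be the maximum of the numbers $|\xi_i|/R_i$ and of the prime powers dividing its denominator. Put $A=\lceil e^{6h}\rceil$, and let $E_j=E(\{\xi\in X:\xi\text{ has depth at most }A^j\})$. These sets decrease and contain $E$. Hence there is $j$ with $2\le j\le8L/\eps$ and
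\[ \PP(E_{j+1})\ge(1-\eps)\PP(E_{j-1}). \]
Let $D=A^j\le e^{O(h^2/\eps)}$. Cut $[0,1)^d$ into \emph{boxes} with sides $1/(DR_i)$. Let $\bar z_p$ be the residue of $z$ modulo the largest power of $p$ not exceeding $D$. A \emph{cell} is obtained by prescribing the box of $x$ and all the $\bar z_p$.

If $\xi$ has depth at most $D/A$, then $\xi\cdot\omega$ varies modulo 1 by at most $d/A$ on a cell. So the union $Y_0$ of the cells contained in $E_{j-1}$ satisfies
\[ \PP(Y_0)\ge\PP(E_{j-1})-2nd/A\ge\tfrac12\PP(E_{j-1}). \]
If $\xi$ has depth greater than $DA$, then $B_\xi$ has probability at most $3\delta$ in each cell, by \eqref{three} applied to a single $x_i$ or $z_p$. At most $\eps n$ vectors are this deep. Consequently
\[ \PP(Y_0\setminus E)\le\eps\PP(E_{j-1})+3\eps\PP(Y_0)\le5\eps\PP(Y_0). \]
Let $Y$ be the union of the cells in which $E$ has probability at least $1-10\eps$. By Markov's inequality, $\PP(Y)\ge\PP(Y_0)/2\ge2e^{-4L}$. Call a box $\beta$ \emph{rich} if $\PP(Y\mid x\in\beta)\ge e^{-4L}$. The rich boxes have total volume at least $e^{-4L}$.

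\medskip\noindent{\bf Step 2: noise.}
Fix a rich box $\beta$. Consider the sets $\C$ obtained by requiring $x\in\beta$ and prescribing $\bar z_p$ for $p$ in some set $I$ of primes. Choose one that maximizes $2^{-|I|/h^5}\PP(Y\mid\C)$. Comparison with $I=\emptyset$ gives
\[ \PP(Y\mid\C)\ge e^{-4L}\qquad\text{and}\qquad|I|\le6h^6. \]
Let $\omega_0$ be uniform on $Y\cap\C$. Obtain $\omega_s$ from it by resampling each $z_p$ with $p\notin I$ independently with probability $1-e^{-s}$. Let $\varphi_s$ be the density of $\omega_s$ with respect to the uniform measure on $\C$. It depends only on the $\bar z_p$ with $p\notin I$, and $\varphi_s\le e^{4L}$. By maximality, the conditional expectation of $\varphi_0$ given any set of at most $h^5$ coordinates is at most 2. Resampling commutes with these conditional expectations, so the same holds for $\varphi_s$.

\begin{cla*}
If $h^{-3}\le s\le2h^{-3}$, then $\omega_s\in E$ with probability at least $1-17\eps$.
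\end{cla*}

\begin{proof}[Proof of Claim]
Let the \emph{width} of $\xi$ be the number of primes outside $I$ that divide its denominator. If more than $2h$ of the corresponding coordinates are chosen uniformly, then $\xi\cdot\omega$ is uniform on a coset of a subgroup of order at least $2^{2h}\ge n+1$, and \eqref{three} applies. So if the width lies in $(2h,h^5]$, then $\omega_s\in B_\xi$ has probability at most $2\PP(B_\xi\mid\C)\le6\delta$. If the width exceeds $h^5$, then by Chernoff's bound more than $2h$ of these coordinates are resampled with probability at least $1-\delta$, and $\omega_s\in B_\xi$ has probability at most $4\delta$. There are at most $\eps n$ vectors of width greater than $2h$, so together they contribute at most $6\eps$.

Let $f$ be the indicator of the union of the remaining $B_\xi$. We have $f(\omega_0)=1$ with probability at most $10\eps$. It remains to show that $f(\omega_s)\ne f(\omega_0)$ has probability $O(1/h)$.

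Let $m=\lfloor h^2/40\rfloor$. Form disjoint random sets $J_1,\dots,J_m$ of primes outside $I$, where each prime, independently of the others, goes into each given $J_i$ with probability $1-e^{-s}$. Their union $J$ contains each prime with probability at most $1/(20h)$. Take an independent uniform $z'$. For $b\in\{0,1\}^J$, let $g(b)$ be the value of $f$ at the point obtained from $\omega_0$ by replacing $z_p$ with $z'_p$ whenever $b_p=1$. Let $\Delta$ be the decision tree depth of $g$.

If $\omega_0$ were uniform on $\C$, then $g$ would have the law of a random restriction of a DNF of width $2h$, namely the one obtained from $f$ by the symmetrization used for \eqref{lmn}. Fact~\ref{dnf}(i) would then bound the probability of $\Delta\ge k$ by $2^{-k}$. Since $\varphi_0\le e^{4L}$, the actual probability is at most $e^{4L}2^{-k}$, and so the mean of $\Delta$ is $O(L)$. On the input $0$, an optimal decision tree must query a variable in every $J_i$ with $g(1_{J_i})\ne g(0)$. So there are at most $\Delta$ such $i$. Each pair $(g(0),g(1_{J_i}))$ has the law of $(f(\omega_0),f(\omega_s))$. The probability we want is therefore $O(L/m)=O(1/h)$.
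\end{proof}

\noindent{\bf Step 3: truncation.}
We use the usual entropy estimate for Markov chains \cite{dsc}. The entropy $\mathcal H(s)=\E[\varphi_s\log\varphi_s\mid\C]$ lies in $[0,4L]$. Write $\mathrm{Cov}_p$ and $\mathrm{Var}_p$ for covariance and variance in the coordinate $z_p$. Since $(a-b)(\log a-\log b)\ge4(\sqrt a-\sqrt b)^2$, for $s>0$ we have
\[ -\mathcal H'(s)=\sum_{p\notin I}\E\,\mathrm{Cov}_p(\varphi_s,\log\varphi_s)\ge4\sum_{p\notin I}\E\,\mathrm{Var}_p(\sqrt{\varphi_s}). \]
So the last sum is at most $Lh^3\le h^4$ for some $s\in[h^{-3},2h^{-3}]$. That sum counts each squared Fourier coefficient of $\sqrt{\varphi_s}$ once for each prime dividing the order of its character. Hence $\|\sqrt{\varphi_s}-\Pi_{h^5}\sqrt{\varphi_s}\|_2^2\le1/h$.

For $x\in\beta$ define
\[ P(x+z)=\PP(\C\mid x\in\beta)^{-1/2}\,1_\C\,\Pi_{h^5}\sqrt{\varphi_s}. \]
This is a real function of $z$ alone, and its mean square lies in $[1-1/h,1]$. By the Claim, $\E[P^2(1-1_E)\mid x\in\beta]=O(\eps)$. Its characters have order at most $D^{|I|+h^5}\le e^{O(h^8/\eps)}$, and therefore $|P|\le e^{O(h^9/\eps)}$. Make this definition in every rich box, and put $P=0$ in the other boxes. Then
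\[ \E P^2\ge e^{-4L}/2\qquad\text{and}\qquad\E[P^2(1-1_E)]=O(\eps)\,\E P^2. \]

Finally, let $\eta=e^{-6h}$ and $\tilde P=P*K_{D/\eta^2}$. A translation by $y$ with $|y_i|\le\eta/(DR_i)$ for all $i$ moves a proportion at most $d\eta$ of the points $x$ out of their boxes. For each $x$, the mean of $P^2$ over $z$ is at most 1. With \eqref{tail} this gives $\|\tilde P-P\|_2^2\le8d\eta\le\eps\,\E P^2$. So $F=\tilde P^2/\E\tilde P^2$ satisfies $\E[F1_E]\ge1-O(\eps)$. It has level $O(h^8/\eps)$ and is at most $e^{O(h^9/\eps)}$, so it is a weight of level $h^{10}$.
\end{proof}

For Lemma~\ref{poisson} we use inclusion--exclusion up to order five. As is customary in Poisson approximation \cite{agg}, we count clumps of runners rather than runners. To show that longer relations are rare we adapt the doubling argument from lower bounds for two-query locally decodable codes (see \cite{ds}).

\begin{proof}[Proof of Lemma~\ref{poisson}]
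Put $\ell_0=\ell^6$, $\ell_1=2\ell_0+1$ and $\ell_2=\ell_1^6$. All three are less than $H$. Call a tuple or set of elements of $W$ \emph{free} if it is $\ell_0$-independent, and \emph{generic} if it is $\ell_2$-independent. In a tuple that is not generic, some entry is spanned by the earlier ones. So for $k\le9$,
\begin{equation}\label{few}
\text{at most }k\eps n^k\text{ tuples in }W^k\text{ are not generic.}
\end{equation}
Say that $w\in W$ is \emph{close} at time $t$ if $\|wt\|\le\delta$. Let $y$ be a free tuple of length $k\le9$. Write $1_{B_\xi}=1-1_{E(\{\xi\})}$, expand, and apply Lemma~\ref{transfer} in the frame $\Gamma_y$ with $h=\ell$. This gives
\begin{equation}\label{freeprob}
\PP_F(\text{all entries of }y\text{ are close})=(2\delta)^k+O(n^{-20})=O(n^{-k}).
\end{equation}

\noindent{\bf Step 1: leaders.}
Call distinct $u,v\in W$ \emph{neighbors} if $(u,v)$ is not $\ell_1$-independent. Since $\Gamma$ spans neither of them, both coefficients in the relation are nonzero. Thus $u=\xi\cdot(\gamma,v)$ for a vector $\xi$ of level at most $\ell_1$ in $\Gamma_v$; fix one such $\xi$ for each ordered pair of neighbors. Say that $v$ is a \emph{leader} at time $t$ if it is close and no smaller neighbor of $v$ is close. Two leaders are never neighbors. If there is no leader, then no element of $W$ is close.

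The vectors just fixed express ``$v$ is a leader'' as an event on the torus of $\Gamma_v$. Let $p_v(\omega)\le2\delta$ be its probability given the first $d$ coordinates $\omega$. For a generic tuple $y=(v_1,\dots,v_k)$ with $k\le5$, the same expansion and Lemma~\ref{transfer}, now with $h=\ell_1$, give
\[ \PP_F(v_1,\dots,v_k\text{ are leaders})=\E[Fp_{v_1}\cdots p_{v_k}]+O(n^{-20}). \]
Let $S_k$ be the number of generic sets of $k$ leaders, and let $\Lambda=\sum_{v\in W}p_v\le2$. By \eqref{few}, $\E_FS_k=\E[F\Lambda^k]/k!+O(\eps)$ for $k\le5$. The polynomial $\sum_{k\le5}(-\Lambda)^k/k!$ is decreasing and equals $1/15$ at $\Lambda=2$. Hence
\begin{equation}\label{bonf}
\E_F\sum_{k=0}^5(-1)^kS_k\ge\frac1{15}-O(\eps).
\end{equation}
Call a time \emph{bad} if some set of at most five leaders is not generic. At other times, Bonferroni's inequality bounds the sum in \eqref{bonf} by the indicator that there is no leader. So it suffices to prove that
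\begin{equation}\label{goal}
\E_F\big[1_{\rm bad}(S_0+S_2+S_4)\big]=O(\eps).
\end{equation}

\noindent{\bf Step 2: small vertex covers.}
For $y\subseteq W$, define a graph $G_y$ on $W\setminus y$. Join distinct $u$ and $w$ if they are not neighbors and $(y,u,w)$ has a relation of level $\ell_1$ in which $u$ and $w$ both have nonzero coefficients.

\begin{cla*}
For $1\le k\le7$, there are at most $7\eps n^k$ sets $y$ of size $k$ such that $G_y$ has a matching with at least $2\eps n$ edges.
\end{cla*}

\begin{proof}[Proof of Claim]
Suppose there are more. Let $m=\lceil L/\eps\rceil$, so that $7m\le L^2$. We choose such sets $y^1,\dots,y^m$ one after another, listing each in increasing order, so that no entry of the concatenated list is spanned at level $H$ by the entries before it. This is possible because each step excludes at most $7\eps n^k$ sets. The concatenated list is then $H$-independent.

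Let $\mathcal M_i$ be a matching in $G_{y^i}$ with at least $2\eps n$ edges. Put $\mathcal K_0(u)=\{u\}$. Let $\mathcal K_i(u)=\mathcal K_{i-1}(u)\cup\mathcal K_{i-1}(w)$ if $uw\in\mathcal M_i$, and let $\mathcal K_i(u)=\mathcal K_{i-1}(u)$ if $\mathcal M_i$ does not cover $u$.

Suppose that $uw\in\mathcal M_i$ and that $\mathcal K_{i-1}(u)$ meets $\mathcal K_{i-1}(w)$. Then $u$ and $w$ are joined by a path of at most $2m$ edges from the earlier matchings. Eliminating its inner vertices gives a relation on $(y^1,\dots,y^{i-1},u,w)$ in which $w$ has a nonzero coefficient. Use it to eliminate $w$ from the relation of the edge $uw$. The result is a relation on $(y^1,\dots,y^i,u)$ of level at most $(2m+1)(\ell_1+1)\le H$. Some entry of $y^i$ has a nonzero coefficient in it, because $u$ and $w$ are not neighbors. By independence, $u$ has a nonzero coefficient too. So $(y^1,\dots,y^i)$ spans $u$, and this can happen for at most $\eps n$ edges of $\mathcal M_i$.

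At least $\eps n$ edges of $\mathcal M_i$ therefore merge disjoint sets. As $(a+b)^2\ge4ab$, the sum $\sum_{u\in W}\log|\mathcal K_i(u)|$ grows by at least $\eps n\log4$ at each step. After $m$ steps it exceeds $n\log n$, which is impossible.
\end{proof}

\noindent
The endpoints of a maximal matching form a vertex cover. So we can choose a vertex cover $Z_y$ of each $G_y$ in such a way that
\begin{equation}\label{cover}
\sum_{|y|=k}|Z_y|\le11\eps n^{k+1}\qquad(1\le k\le7).
\end{equation}

\noindent{\bf Step 3: bad times.}
Fix a time. Let $N_1$ be the number of sets of at most nine leaders that are free but not generic. Call a generic set $y$ of at most eight leaders \emph{open} if there is a leader $w\notin y$ such that $y\cup\{w\}$ is not free. Let $N_2$ be the number of open sets.

Suppose the time is bad, and let $y_1$ be a set of at most five leaders that is not generic. Given a generic set $y_0$ of at most four leaders, take a maximal free set $y$ with $y_0\subseteq y\subseteq y_0\cup y_1$. If $y$ is not generic, it is counted by $N_1$. If it is generic, then $y\ne y_0\cup y_1$, and so $y$ is open. Thus
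\[ 1_{\rm bad}(S_0+S_2+S_4)\le2^9(N_1+N_2). \]
By \eqref{few} and \eqref{freeprob}, $\E_FN_1=O(\eps)$.

For each open set $y$, choose a leader $w$ as in the definition, and a relation of level $\ell_0$ showing that $y\cup\{w\}$ is not free. The coefficient of $w$ is nonzero because $y$ is free. Some $u\in y$ has a nonzero coefficient because $\Gamma$ does not span $w$. Put $y'=y\setminus\{u\}$. The leaders $u$ and $w$ are not neighbors, so $y'\ne\emptyset$ and $uw$ is an edge of $G_{y'}$. The set $y'\cup\{w\}$ is free, since otherwise eliminating $w$ would give a relation of level $\ell_1$ on the generic set $y$ with a nonzero coefficient on $u$.

Assign to $y$ the pair $(y',u)$ if $u\in Z_{y'}$, and the pair $(y',w)$ otherwise. In both cases we get a pair $(y',v)$ such that $v\in Z_{y'}$ and $y'\cup\{v\}$ is a free set of close runners. Each pair arises at most once in the first way. It also arises at most once in the second way. Indeed, if $y'\cup\{u\}$ and $y'\cup\{\tilde u\}$ both gave $(y',w)$, then eliminating $w$ would show that the leaders $u$ and $\tilde u$ are adjacent in $G_{y'}$, although neither lies in $Z_{y'}$. By \eqref{freeprob} and \eqref{cover}, $\E_FN_2=O(\eps)$. This proves \eqref{goal}.
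\end{proof}

\section{The lonely runner with speeds of small height}

It remains to rule out the first outcome of Theorem~\ref{central}. The strips $B_\xi$ can have total measure almost 2, so the union bound falls short by a factor of 2. We recover this factor with R\'edei's method of lacunary polynomials \cite{redei}, which Shakan \cite{shakan} used in a similar way to find long gaps in dilates of a subset of $\F_p$. An auxiliary polynomial turns the argument into a lower bound on measure.

\begin{lem}\label{redei}
Let $X$ be a set of at most $n$ nonzero vectors in $\Q^d$, with at most $n/2$ of them on any line through the origin. Then $\PP(E(X))\ge\delta^2/8$.
\end{lem}

\begin{proof}
Choose $a,b\in M\Z^d$ so that the map $\xi\mapsto(\xi\cdot a,\xi\cdot b)\in\Z^2$ sends the vectors of $X$ to nonzero vectors, and sends non-parallel ones to non-parallel ones. Fix $\omega$. By averaging over $\omega$, it is enough to show that
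\[ \{(x,y)\in(\R/\Z)^2:\ \omega+xa+yb\in E(X)\} \]
has area at least $\delta^2/8$. Suppose it does not. This set is a finite union of polygons, so for a sufficiently large prime $p$ it contains fewer than $\delta^2p^2/8$ points with coordinates in $\frac1p\Z$. Identify all such points of $(\R/\Z)^2$ with $\F_p^2$. Counting monomials shows that some nonzero polynomial over $\F_p$ of degree $r\le\delta p/2$ vanishes on the points of our set.

Each $B_\xi$ meets $\F_p^2$ in at most $2\delta p+1$ parallel lines, and non-parallel vectors give different directions. Multiply our polynomial by the equations of all these lines. The product vanishes on $\F_p^2$, and its degree $D$ satisfies
\[ D\le n(2\delta p+1)+r=2p-2\delta p+n+r. \]
It can be written as $(x^p-x)F_1+(y^p-y)F_2$ with $\deg F_i\le D-p$. So its homogeneous part of top degree has the form $\Phi=x^pA+y^pB$. Over $\overline{\F}_p$, the form $\Phi$ has at most $n+r$ distinct linear factors. Each has multiplicity at most
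\[ \frac n2(2\delta p+1)+r\le p-\frac{\delta p}2+\frac n2<p. \]

A linear change of variables over $\overline{\F}_p$ preserves the shape $x^pA+y^pB$, so we may assume that $y\nmid\Phi$. Setting $y=1$ gives a polynomial $\phi=x^pA+B$ of degree $D$, where $A\ne0$ and $\deg A,\deg B\le D-p<p$. Now
\[ A\phi'-A'\phi=AB'-A'B. \]
The left side is divisible by $\gcd(\phi,\phi')$, which has degree at least $D-n-r$. The right side has degree at most $2(D-p)$. This is smaller, because $D+n+r\le2p-\delta p+2n<2p$. Hence $AB'=A'B$. So $B/A$ has derivative zero, and since the degrees are less than $p$, it is a constant $c$. Then $\phi=A\cdot(x^p+c)$ has a root of multiplicity at least $p$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $C=C_0+1$. We may assume that $V$ is nonempty. Let $U$ and $X$ be given by Theorem~\ref{central}. It suffices to show that $\PP(E(X))\ge e^{-3L}$. If no line through the origin contains more than $n/2$ vectors of $X$, this follows from Lemma~\ref{redei}.

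Otherwise let $X_0$ be the set of vectors of $X$ on such a line, and let $U_0$ be the corresponding set of speeds. For $u,v\in U_0$ we have $\xi_u=(u/v)\xi_v$. It follows that $U_0$ has height at most $\exp(2L^{C_0})\le\exp(L^C)$, and that
\[ \PP(E(X_0))=\mu(U_0)\ge e^{-L}. \]
Let $\xi\in X\setminus X_0$. There is a direction orthogonal to $X_0$ but not to $\xi$. Translations in this direction preserve $E(X_0)$ and make $\xi\cdot\omega$ uniform modulo 1, so $\PP(B_\xi\mid E(X_0))=2\delta$. There are at most $(n-1)/2$ such vectors. Therefore
\[ \PP(E(X))\ge\big(1-(n-1)\delta\big)e^{-L}=2\delta e^{-L}\ge e^{-3L}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{core} and~\ref{check}]
A counterexample or tight instance $V$ has $\mu(V)=0$. Theorem~\ref{main} with $L=(\log n)^2$ gives a subset $U$ of height at most $Q$ with $\mu(U)<n^{-\log n}$. We have $|U|>n/2$, since otherwise the union bound gives $\mu(U)\ge1-n\delta=\delta$. This is Corollary~\ref{core}. Under (b) we must have $U=V$, so $V$ has height at most $Q$. By (a) it is not a counterexample.
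\end{proof}

\section{Runners who are never lonely}

Here we prove Theorem~\ref{weak}. Let $A$ be the set of the $n+1$ speeds, and let $N\subseteq A$ consist of the speeds of the runners who are never lonely. We may assume that $N\ne\emptyset$.

For $a\in N$, the set $V_a=\{|b-a|:b\in A\setminus\{a\}\}$ has at most $n$ elements and $\mu(V_a)=0$. As in the last proof, it has a subset $U_a$ of height at most $Q$ with $|U_a|\ge(n+1)/2$. Put
\[ A_a=\{a\}\cup\{b\in A:\ |b-a|\in U_a\}. \]
Then $|A_a|\ge(n+3)/2$, so any two of the sets $A_a$ share at least two elements.

If $b,c\in A_a$ and $u\in U_a$, then $(b-c)/u=(b-a)/u-(c-a)/u$ has height at most $2Q^2$. So any quotient of two differences of elements of $A_a$ has height at most $4Q^4$.

Fix $a_0\in N$ and a nonzero difference $\Delta$ of two elements of $A_{a_0}$. Given $a\in N$, choose distinct $b,c\in A_a\cap A_{a_0}$. Then
\[ \frac{a-a_0}{\Delta}=\frac{a-b}{b-c}\cdot\frac{b-c}{\Delta}+\frac{b-a_0}{\Delta} \]
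has height at most $2(4Q^4)^3\le Q^{13}$. Thus $a\mapsto(a-a_0)/\Delta$ is the required map. A counterexample to Spencer's conjecture has $N=A$, and an affine change of the speeds does not affect which runners become lonely. This gives the last assertion of the theorem.\qed

\end{document}
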